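# Explicit Lie-Poisson integration in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct explicit Lie-Poisson integrators of any order, preserving all Casimirs, for Zeitlin's $\mathfrak{su}(N)$ truncations of the 2D Euler equations on the torus and on the sphere. A step costs $O(N^3)$ operations with ordinary matrix multiplication and $O(N^{9/4+\delta})$ with the fastest known. McLachlan's explicit method costs $O(N^3\log N)$ and is confined to the torus. We also prove that no consistent method has a smaller cost exponent than matrix multiplication, so the exponent obtained is optimal.

## §1. Introduction

Ideal two-dimensional flow conserves the integral of every function of the vorticity. Zeitlin's truncations [21,22] keep a finite version of this property: the vorticity becomes an $N\times N$ matrix, the equations remain Lie-Poisson, and the eigenvalues of the matrix are Casimirs. For long runs one wants a time step that is itself a Poisson map, and the cost of that map limits the resolution.

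There are two established approaches. McLachlan [10] split the Hamiltonian of the torus model, the *sine-Euler* equations, into $N+1$ solvable pieces. This gives an explicit Poisson map in $O(N^3\log N)$ operations. We know of no explicit method of comparable cost on the sphere, where the standard choice is the isospectral Runge-Kutta family of Modin and Viviani [13,14]. Those methods are implicit, and they keep the Casimirs only to the tolerance of an iteration. Fast matrix multiplication would speed up each iteration but would not make the iteration terminate.

Cifani, Viviani and Modin [4] give an $O(N^3)$ implementation of the implicit method. They list a Lie-Poisson integrator of complexity below $O(N^3)$ as an open problem, and name $O(N^2)$ as the optimum. Pagliantini [16] lowers the cost by a low-rank approximation of the vorticity. Here we keep the full equations.

Fix $\tau\in(2,3]$ such that $n\times n$ matrices can be multiplied in $O(n^\tau)$ operations, and let $\omega$ be the infimum of such exponents. One may take $\tau=3$, or $\tau=\log_27$ [18], or any $\tau>9/4$ [15,17]. We prove the following.

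- If the prime factors of $N$ are bounded, McLachlan's own splitting, suitably ordered, can be evaluated exactly in $O(N^\tau)$ operations (§3).
- For every odd $N$ on the torus and every $N$ on the sphere, a new splitting gives explicit Poisson integrators of any order in $O(N^\tau)$ operations (§4). Their local error is bounded uniformly in $N$ for time steps proportional to $1/N$ (§5).
- Every consistent method, Poisson or not, needs at least a constant times $N^\omega$ operations (§6).

Thus the optimal cost exponent is exactly $\omega$, and an $O(N^2)$ step is impossible unless $\omega=2$.

We count exact arithmetic operations, square roots, sines and cosines. Tables depending only on $N$ are computed in advance. *Explicit* means that a step is a fixed finite sequence of these operations.

## §2. Nested subalgebras & integrators

Our phase space is the set of Hermitian $N\times N$ matrices $W$, with rows and columns numbered $0,\dots,N-1$. Gradients and projections refer to the inner product $\operatorname{tr}X^*Y$. The bracket and the equations of motion are
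$$\{F,H\}=\frac1{i\hbar}\operatorname{tr}\big(W[\nabla F,\nabla H]\big),\qquad \dot W=\frac1{i\hbar}[\nabla H,W].\tag1$$
The Casimirs are $\operatorname{tr}W^k$, and the traceless matrices form the $\mathfrak{su}(N)$ system.

By a *subalgebra* we mean a complex space $\mathcal A$ of matrices closed under products and adjoints. It need not contain $I$. Let $\pi$ be the orthogonal projection onto $\mathcal A$. Both $\mathcal A$ and $\mathcal A^\perp$ are stable under left and right multiplication by $\mathcal A$, so
$$\pi(UWU^*)=U(\pi W)U^*\qquad\text{for }U\in I+\mathcal A.\tag2$$

Suppose that $\mathcal A$ is commutative and that $H$ depends only on $\pi W$. Then $\nabla H\in\mathcal A$, and the time-$h$ flow of $H$ is
$$W\mapsto UWU^*,\qquad U=\exp(-ih\nabla H(W)/\hbar),\tag3$$
because by (2) both $\pi W$ and $\nabla H$ are constant along this curve. This is the principle used in [10].

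Applying (3) to the whole matrix once for each piece costs order $N^2$ per piece, and there are at least about $N$ pieces. We avoid this by using the noncommutative subalgebras that lie between the pieces and the full algebra.

A *nested splitting* of $H$ is a finite rooted tree, with ordered children and a subalgebra $\mathcal A_\nu$ at each node $\nu$, such that:

- the root carries all matrices, and each child's algebra lies in its parent's;
- each leaf has a commutative algebra and a Hamiltonian $H_\nu$ depending only on $\pi_\nu W$;
- $H$ is the sum of the $H_\nu$.

Let $\varphi_h$ be the composition of the time-$h$ flows of the leaves in depth-first order. It is a first-order Poisson integrator and preserves every Casimir.

**Summary of algorithm.** For Hermitian $Z\in\mathcal A_\nu$, define $\operatorname{sweep}(\nu,Z)$ as follows.

- If $\nu$ is a leaf, return $\exp(-ih\nabla H_\nu(Z)/\hbar)$.
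- Otherwise set $U=I$, and for each child $\nu'$ in turn:
  - set $U'=\operatorname{sweep}(\nu',\pi_{\nu'}Z)$;
  - replace $Z$ by $U'ZU'^*$ and $U$ by $U'U$.
- Return $U$.

**Observation.** *The matrix $U=\operatorname{sweep}(\nu,\pi_\nu W)$ is a unitary in $I+\mathcal A_\nu$, and the flows of the leaves below $\nu$ together take $W$ to $UWU^*$. At the root this gives $\varphi_h(W)$.*

*Proof.* For a leaf this is (3). At another node, suppose that the children treated so far have taken $W$ to $W'=UWU^*$ and that $Z=\pi_\nu W'$. Then $\pi_{\nu'}Z=\pi_{\nu'}W'$. By induction on the height, the next child takes $W'$ to $U'W'U'^*$. By (2), the projection of this matrix onto $\mathcal A_\nu$ is $U'ZU'^*$, which is the new $Z$. ∎

We store $U-I$ in place of $U$. Each edge of the tree then costs a projection, some additions, and three products between elements of the child's and the parent's algebras.

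Reversing the order of all children gives the adjoint $\varphi_{-h}^{-1}$. Composing half steps of $\varphi$ and its adjoint gives a symmetric method, and composing such methods gives any order [20]. The number of sweeps depends only on the order, so it is enough to bound the cost of one sweep.

Identity (2) is the equivariance behind collective Hamiltonians [7]. Accumulating rotations inside a block before applying them is familiar from Jacobi eigenvalue methods; a recursive version is analysed in [5]. Our task is to find trees that fit the nonlocal Euler Hamiltonian.

With $E_{ab}$ the matrix units, put $X_{ab}=\frac12(E_{ab}+E_{ba})$ and $Y_{ab}=\frac i2(E_{ab}-E_{ba})$. Then
$$x_{ab}=\operatorname{tr}WX_{ab}=\operatorname{Re}W_{ab},\qquad y_{ab}=\operatorname{tr}WY_{ab}=\operatorname{Im}W_{ab}.$$

**Example: The rigid body in $N$ dimensions.** Here $W$ is purely imaginary and $H=\sum_{a<b}c_{ab}y_{ab}^2$. Take one node for each pair of dyadic intervals of equal length $n$, holding the terms with $a$ in the first interval and $b$ in the second. Its algebra consists of the matrices supported on the rows and columns in these intervals. The leaves are the single terms, with algebras generated by $Y_{ab}$. There are $O((N/n)^2)$ edges at scale $n$, each costing $O(n^\tau)$. Since $\tau>2$, a sweep of all $N(N-1)/2$ plane rotations costs $O(N^\tau)$.

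## §3. The sine-Euler equations

Let $N=2M+1$ and $\varepsilon=2\pi/N$. Modes $\mathbf n\in\mathbb Z_N^2$ are represented in $[-M,M]^2$, and $\mathbf m\times\mathbf n=m_1n_2-m_2n_1$. The equations are
$$\dot w_{\mathbf m}=\sum_{\mathbf n\ne\mathbf 0}\frac{\sin(\varepsilon\,\mathbf m\times\mathbf n)}{\varepsilon|\mathbf n|^2}\,w_{\mathbf m+\mathbf n}w_{-\mathbf n},\qquad w_{-\mathbf n}=\overline{w_{\mathbf n}}.\tag4$$

We use their usual matrix form [6,21]. Let $(T_{\mathbf n})_{ab}=e^{i\varepsilon n_2(a+b)}$ if $b-a\equiv n_1\pmod N$, and $0$ otherwise. Then
$$T_{\mathbf m}T_{\mathbf n}=e^{i\varepsilon\,\mathbf m\times\mathbf n}T_{\mathbf m+\mathbf n},\qquad T_{\mathbf n}^*=T_{-\mathbf n},\qquad \operatorname{tr}T_{\mathbf m}^*T_{\mathbf n}=N\delta_{\mathbf{mn}}.\tag5$$
Define $\Delta T_{\mathbf n}=|\mathbf n|^2T_{\mathbf n}$. Let $G$ be the inverse of $\Delta$ on traceless matrices, with $GI=0$. For $W=\sum w_{\mathbf n}T_{\mathbf n}$, equation (4) is (1) with $\hbar=2\varepsilon$ and
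$$H=\tfrac12\operatorname{tr}(W\,GW).\tag6$$

A *line* is the subgroup $\ell$ generated by a mode $\mathbf k$ with $\gcd(k_1,k_2,N)=1$. Every mode lies on a line, and by (5) the $T_{\mathbf n}$ with $\mathbf n\in\ell$ commute. If $\theta_{\mathbf n}$ is the number of lines through $\mathbf n$, then
$$H=\sum_\ell H_\ell,\qquad H_\ell=\frac N2\sum_{\mathbf n\in\ell\setminus\{\mathbf 0\}}\frac{|w_{\mathbf n}|^2}{\theta_{\mathbf n}|\mathbf n|^2}.$$
For prime $N$ this is the splitting of [10], where the extension to composite $N$ is mentioned in passing. The composite case turns out to be much cheaper.

**Theorem 1.** *Let $N=p_1\cdots p_r$ be a product of odd primes, the largest being $p_*$, and let $\lambda=\prod_{p\mid N}(1+1/p)$. The lines can be ordered so that the composition of the flows of the $H_\ell$ is computed in*
$$O\big(\lambda\,[\,p_*^{3-\tau}N^\tau+(p_1+\dots+p_r)N^2\log N\,]\big)$$
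*operations. If $p_*$ is bounded, this is $O(N^\tau)$.*

*Proof.* Put $d_s=p_1\cdots p_s$ and $\Gamma_s(\ell)=\ell+d_s\mathbb Z_N^2$ for $0\le s\le r$. The nodes of depth $s$ are the distinct subgroups $\Gamma_s(\ell)$. The parent of such a node $\Gamma$ is $\Gamma+d_{s-1}\mathbb Z_N^2$, and its algebra is spanned by the $T_{\mathbf n}$ with $\mathbf n\in\Gamma$. The root is $\mathbb Z_N^2$ and the leaves are the lines, so this is a nested splitting.

A node of depth $s$ is determined by its image in $\mathbb Z_{d_s}^2$, which is cyclic of order $d_s$. Hence there are at most $d_s\prod_{p\mid d_s}(1+1/p)\le\lambda d_s$ such nodes. We store elements of the algebras by their coefficients, so projecting just discards coefficients.

Consider the edge from $\Gamma_{s-1}(\ell)$ to $\Gamma_s(\ell)$, and write $d=d_{s-1}$ and $p=p_s$. Choose $\Lambda\in SL_2(\mathbb Z_N)$ taking a generator of $\ell$ to $(0,1)$. By (5), the relabelling $T_{\mathbf n}\mapsto T_{\Lambda\mathbf n}$ preserves products and adjoints. It takes the two subgroups to $\{d\mid n_1\}$ and $\{dp\mid n_1\}$.

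After relabelling, the parent's algebra is block diagonal with one block for each residue class of indices modulo $d$. The child's algebra is block diagonal in the same way modulo $dp$. Passing between coefficients and matrix entries takes one discrete Fourier transform of length $N$ for each of the $N/d$ occupied cyclic diagonals. A product of a child's element and a parent's element takes $dp^2$ products of size $N/(dp)$. The edge therefore costs
$$O\big(dp^2(N/dp)^\tau+d^{-1}N^2\log N\big).$$

There are at most $\lambda dp$ edges at this depth, and together they cost
$$O\big(\lambda\,[\,d^{2-\tau}p^{3-\tau}N^\tau+pN^2\log N\,]\big).$$
Summing over $s$ gives the stated bound, because $d_{s-1}\ge3^{s-1}$ and $\tau>2$. Finally, the algebra of a leaf is diagonal after relabelling, so each of the at most $\lambda N$ exponentials costs $O(N\log N)$. ∎

For $N=3^r$, say, we obtain the same map as by applying the shears one after another in this order, at cost $O(N^\tau)$ in place of $O(N^3\log N)$. For prime $N$ there are no intermediate subgroups, and Theorem 1 returns the bound of [10]. That case needs a different splitting.

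## §4. Arbitrary $N$ and the sphere

On the sphere [14,22] the Hamiltonian is again (6), with $\hbar=2/\sqrt{N^2-1}$ and $\Delta W=\sum_{k=1}^3[S_k,[S_k,W]]$, where the $S_k$ are the $N\times N$ spin matrices. The eigenvalues of $\Delta$ are $j(j+1)$, with multiplicity $2j+1$, for $0\le j<N$ [9]. In entries,
$$(\Delta W)_{ab}=\alpha_{ab}W_{ab}-\beta_a\beta_bW_{a-1,b-1}-\beta_{a+1}\beta_{b+1}W_{a+1,b+1},\tag7$$
where $\alpha_{ab}=(N-1)(a+b+1)-2ab$ and $\beta_a=\sqrt{a(N-a)}$.

Write $(GW)_{ab}=\sum_{c,d}g(a,b;c,d)W_{cd}$. We shall use only two properties of $g$.

**(A)** The function $g$ is real, $g(a,b;c,d)=g(c,d;a,b)=g(b,a;d,c)$, and $g$ vanishes unless $b-a\equiv d-c\pmod N$.

**(B)** Let $m\equiv m'\not\equiv0\pmod N$. Let $\mathcal I,\mathcal J$ be arithmetic progressions with the same difference and at most $n$ terms. Then the matrix $[g(a,a+m;c,c+m')]_{a\in\mathcal I,\,c\in\mathcal J}$ can be applied to a vector in $O(n\log N)$ operations.

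On the torus,
$$g(a,a+m;c,c+m')=\frac1N\sum_{k=-M}^M\frac{\cos(2\varepsilon k(a-c))}{|(m,k)|^2}\qquad(m\equiv m'),$$
with the zero mode omitted. So (A) holds, and the matrix in (B) is Toeplitz and can be applied by the FFT.

On the sphere, (A) follows from (7), and the matrix in (B) vanishes unless $m=m'$. On the diagonal $b-a=m\ne0$, the operator (7) is a positive definite tridiagonal matrix with nonzero off-diagonal entries. The inverse of such a matrix has entries $u_{\min(a,c)}v_{\max(a,c)}$ for two vectors $u,v$ [12]. Thus (B) follows by forming two running sums.

In both cases the necessary tables have size $O(N^2)$.

**Theorem 2.** *Under (A) and (B), the Hamiltonian (6) has a nested splitting whose sweep takes $O(N^\tau)$ operations and $O(N^2)$ storage besides the tables. Hence the sine-Euler equations for every odd $N$, and the spherical equations for every $N\ge2$, have explicit Poisson integrators of any fixed order that preserve all Casimirs and cost $O(N^\tau)$ per step.*

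*Proof.* By (A),
$$H=H_0+\frac12\sum g(a,b;c,d)\,(x_{ab}x_{cd}+y_{ab}y_{cd}),\tag8$$
where $H_0$ depends only on the main diagonal. The sum runs over quadruples with $a\ne b$ and
$$(b-a)-(d-c)=\sigma\in\{-N,0,N\}.$$
These conditions also force $c\ne d$. We call each summand a *term*. The Hamiltonian $H_0$ is a leaf attached to the root, with the diagonal matrices as its algebra, and it costs $O(N^2)$.

Choose $t_*$ with $2N\le2^{t_*}<4N$. For $t\le t_*$, let $[r]_t$ be the set of indices congruent to $r$ modulo $2^t$. It has at most $n_t=5N/2^t$ elements. We sort the terms by their binary digits, lowest first, in two stages. Nodes containing no terms are discarded.

*Cells.* A cell of level $s$ is given by $\sigma$ and four residues $r_1,\dots,r_4$ modulo $2^s$ satisfying
$$(r_2-r_1)-(r_4-r_3)\equiv\sigma\pmod{2^s}.\tag9$$
It contains the terms with this $\sigma$ and with $(a,b,c,d)\equiv(r_1,r_2,r_3,r_4)$. A cell is *separated* if its four residues are distinct, and *crowded* otherwise.

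The three cells of level $0$ are crowded and are children of the root. A crowded cell carries the algebra of matrices supported on the rows and columns in $[r_1]_s\cup\dots\cup[r_4]_s$. If $s<t_*$, its children are the eight cells of level $s+1$ into which it divides.

There are at most $18\cdot4^s$ crowded cells of level $s$. Indeed, there are three choices of $\sigma$ and six choices of a coinciding pair. The common value of that pair and one further residue then determine the last residue through (9). Consequently the tree contains at most $36\cdot4^s$ separated cells of level $s$. The edges leaving crowded cells cost in all
$$O\Big(\sum_s4^sn_s^\tau\Big)=O(N^\tau).$$

A crowded cell of level $t_*$ contains a single term, in which $\{a,b\}$ meets $\{c,d\}$. We divide it into four leaves by polarization (compare [11]):
$$\tfrac g8\big[(x_{ab}+x_{cd})^2-(x_{ab}-x_{cd})^2+(y_{ab}+y_{cd})^2-(y_{ab}-y_{cd})^2\big].\tag{10}$$
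Each square is a function of $\operatorname{tr}WZ$ for one Hermitian matrix $Z$, and $Z$ generates the algebra of the leaf. This matrix has at most three nonzero rows and satisfies $Z^3=Z$ or $Z^3=\frac12Z$. Its exponential therefore has a closed form. These leaves cost $O(N^2)$ altogether.

*Bands.* A separated cell of level $s$ is divided further according to the digits of $b-a$ alone. Let $s\le t\le t_*$, and let $\mu$ be a residue modulo $2^t$ with $\mu\equiv r_2-r_1\pmod{2^s}$. The *band* $(t,\mu)$ consists of the terms of the cell with $b-a\equiv\mu\pmod{2^t}$. Its algebra is block diagonal, with blocks on the index sets
$$[r]_t\cup[r+\mu]_t\quad(r\equiv r_1),\qquad\qquad[r]_t\cup[r+\mu-\sigma]_t\quad(r\equiv r_3).\tag{11}$$
Here $r$ runs over the residues modulo $2^t$ that satisfy the stated congruence modulo $2^s$.

The four kinds of class in (11) reduce to $r_1,r_2,r_3,r_4$ modulo $2^s$, and these residues are distinct. So the sets (11) are pairwise disjoint. Each term of the band has $\{a,b\}$ in a set of the first kind and $\{c,d\}$ in a set of the second kind.

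The separated cell itself is the unique band of level $s$, and its algebra lies in that of its crowded parent. A band of level $t<t_*$ has as children the two bands obtained by lifting $\mu$. Their blocks lie inside its blocks.

A cell of level $s$ has $2^{t-s}$ bands of level $t$. Each has $2^{t-s+1}$ blocks of size at most $2n_t$. Hence the edges leaving bands cost in all
$$O\Big(\sum_{s\le t\le t_*}4^s\,2^{t-s}\,2^{t-s}\,n_t^\tau\Big)=O\Big(N^\tau\sum_{t\ge0}(t+1)2^{(2-\tau)t}\Big)=O(N^\tau).$$

In a band of level $t_*$ the integer $m=b-a$ is fixed, because $|b-a|<N$. Put $m'=m-\sigma$. The terms of the band sum to
$$\frac12\sum_{a\in\mathcal I,\,c\in\mathcal J}g(a,a+m;c,c+m')\,\big(x_{a,a+m}x_{c,c+m'}+y_{a,a+m}y_{c,c+m'}\big),$$
where $\mathcal I=\{a\in[r_1]_s:0\le a+m<N\}$ and $\mathcal J=\{c\in[r_3]_s:0\le c+m'<N\}$.

All the pairs $\{a,a+m\}$ and $\{c,c+m'\}$ are disjoint. So the corresponding matrices $X$ commute with one another, and so do the corresponding matrices $Y$. The $x$ part and the $y$ part are therefore two leaves.

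For each of these leaves, the gradient needs two applications of (B), and the exponential is a direct sum of $2\times2$ rotations. Together they cost
$$O\Big(\sum_s4^s\,2^{t_*-s}\,n_s\log N\Big)=O(N^2\log^2N),$$
which is $O(N^\tau)$.

Every term has now been used exactly once. Along a path from the root, an algebra at level $t$ has dimension $O(N^2/2^t)$, which gives the storage bound. The statement about higher orders follows from §2. ∎

The same proof applies if $|\mathbf n|^{-2}$ is replaced by any real multiplier that is even in each of $n_1$ and $n_2$. This includes the surface quasi-geostrophic and Euler-$\alpha$ models on the torus.

## §5. The truncation error

The splitting of §4 has a large number of pieces, so we must check that this does not spoil the error constant. Put $\|W\|=(N^{-1}\operatorname{tr}W^*W)^{1/2}$. This is the root mean square vorticity, and it is a Casimir.

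Let $\Phi_h$ be a method of order $q$ composed of sweeps from §4 and their adjoints. Let $A|h|$ be the sum of the absolute values of their time steps. Thus $A\ge1$ depends only on the composition coefficients. Let $\Psi_h$ be the exact flow.

**Theorem 3.** *Put $\kappa=\sqrt{10}$ on the torus and $\kappa=1$ on the sphere. For every $N$ and every Hermitian $W$, if $\eta=48\kappa A|h|\,\|W\|/\hbar\le1$, then*
$$\|\Phi_h(W)-\Psi_h(W)\|\le4\,\eta^{q+1}\|W\|.$$

*Proof.* We use Cauchy estimates, as in [8, Ch. IX], with entrywise majorants. Inequalities between matrices are meant entrywise, and $\operatorname{abs}Z$ is the matrix of moduli of the entries of $Z$.

Let $\rho_{ab}^2=\sum_{c,d}g(a,b;c,d)^2$. If $e$ runs through an orthonormal eigenbasis of $G$, with eigenvalues $\gamma_e$, then
$$\sum_b\rho_{ab}^2=\sum_e\gamma_e^2\,(ee^*)_{aa}.$$
On the torus $ee^*=I/N$, and $\sum|\mathbf n|^{-4}\le\sum_{j\ge1}8j/j^4<10$. On the sphere, the sum of $ee^*$ over the $j$th eigenspace is $(2j+1)I/N$ by Schur's lemma, and $\sum_{j\ge1}(2j+1)/(j(j+1))^2=1$. In both cases
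$$N\sum_b\rho_{ab}^2\le\kappa^2\quad\text{for all }a.\tag{12}$$

Extend the gradients $\nabla H_\nu$ complex-linearly to all matrices. Let $V$ be a symmetric matrix with nonnegative entries, and suppose $\operatorname{abs}Z\le V$. Then $x_{ab}$ and $y_{ab}$, evaluated at $Z$, have modulus at most $V_{ab}$. Also $\operatorname{abs}Y_{ab}=X_{ab}$.

A term in a band therefore contributes at most $|g|(V_{cd}X_{ab}+V_{ab}X_{cd})$ to the moduli of the gradients. A term split as in (10) contributes at most $|g|(V_{ab}+V_{cd})(X_{ab}+X_{cd})$. Adding these bounds, including that for $H_0$, and using (A), we obtain bounds $\operatorname{abs}\nabla H_\nu(Z)\le K_\nu(V)$ with $\sum_\nu K_\nu(V)\le K(V)$, where
$$K(V)_{ab}=2\sum_{c,d}|g(a,b;c,d)|\,V_{cd}+2V_{ab}\sum_{\{c,d\}\cap\{a,b\}\ne\emptyset}|g(a,b;c,d)|.$$

The last sum has at most three nonzero summands. Let $v_m$ be the Euclidean norm of the $m$th cyclic diagonal of $V$. The Cauchy-Schwarz inequality gives $K(V)_{ab}\le6\rho_{ab}v_{b-a}$. Since $\sum_mv_m^2=N\|V\|^2$, (12) shows that every row sum of $K(V)$ is at most $6\kappa\|V\|$. As $K(V)$ is symmetric, the same bound holds for its operator norm. So the symmetric matrix $F(V)=(K(V)V+VK(V))/\hbar$ satisfies
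$$\|F(V)\|\le12\kappa\|V\|^2/\hbar.$$

Write $f_\nu$ for the vector field of $H_\nu$. One step of $\Phi_h$ solves an equation of the form $Z'(t)=c_jhf_{\nu_j}(Z(t))$ on successive unit intervals $j-1\le t\le j$, starting from $W$. For each leaf, the sum of the corresponding $|c_j|$ is $A$.

Assume $W\ne0$, and let $h$ be complex with $|h|\le R=\hbar/(48\kappa A\|W\|)$. By induction, the $k$th Picard iterate is bounded entrywise, for all $t$, by $V_k$, where
$$V_0=\operatorname{abs}W,\qquad V_{k+1}=V_0+RA\,F(V_k).$$
The choice of $R$ gives $\|V_k\|\le2\|W\|$ for all $k$.

The iterates are polynomials in $h$. They stay in a bounded set, on which the vector fields are Lipschitz, so they converge uniformly. Thus $\Phi_h(W)$ is holomorphic for $|h|<R$, continuous up to $|h|=R$, and of norm at most $2\|W\|$. The same argument applies to $\Psi_h(W)$. Their difference vanishes to order $q+1$ at $h=0$, so Schwarz's lemma bounds it by $4\|W\|(|h|/R)^{q+1}$. ∎

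The bound depends on $N$ only through $h/\hbar$ and requires no smoothness of the vorticity. Steps proportional to $\hbar$ are also the regime in which Bronasco and Modin [2] analyse the implicit methods. We make no accuracy claim for the splitting of §4 when $h\gg\hbar$.

## §6. A lower bound

A commutator of two independent matrices is well known to be as hard as a product. That does not settle our case, because both factors in the vector field $f(W)=[GW,W]/i\hbar$ come from $W$. If $G$ were the identity, $f$ would vanish.

A *program of length $L$* computes $L$ real numbers in succession. Each is a $C^2$ function of two arguments, and each argument is an affine combination of the inputs and the earlier numbers. The outputs are also affine combinations of these. Thus linear operations are free, while a product, quotient, square root or sine counts once. The program may depend on $N$ and $h$ in any way.

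We call a method *consistent* if $(\Phi_h(W)-W)/h\to f(W)$ in $C^2$ on some ball as $h\to0$. This holds for every method of order at least one that is smooth in $(h,W)$.

**Theorem 4.** *Let $\Phi_h$ be consistent. Suppose that, for each $h$ in a sequence tending to $0$, a program of length at most $L$ computes $\Phi_h$ on some nonempty open subset of that ball. Then*
$$L\ge\frac{N^\omega}{48}\quad\text{on the torus }(N\ge11),\qquad L\ge\frac12\Big\lfloor\frac N3\Big\rfloor^\omega\quad\text{on the sphere }(N\ge3).$$

Asking only for an open subset lets the theorem cover programs with branches, such as iterations with a stopping test.

*Proof.* The *rank* of a bilinear map over $\mathbb C$ is the least number of maps $(P,Q)\mapsto l(P)\,l'(Q)\,v$, with $l,l'$ linear forms and $v$ a fixed vector, that sum to it. Its *border rank* is the least $k$ such that it is a limit of maps of rank at most $k$. Border rank is subadditive, and it does not increase under linear maps of the inputs or the output. By Bini's theorem [1; 3, Chs. 15 and 20], multiplication of $n\times n$ matrices has border rank at least $n^\omega$.

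We first take second derivatives, following an idea of Strassen [19]. By the chain rule, the second derivative of a program at a point is a sum with one summand for each of its $L$ operations. That summand is a fixed output vector times the $2\times2$ Hessian of the operation, evaluated on the differentials of its two arguments. So the second derivative has rank at most $2L$.

Since $f$ is quadratic, $D^2f$ is constant, and by consistency it is a limit of the maps $h^{-1}D^2\Phi_h$ at such points. Complexify and substitute $\Delta P$ and $\Delta Q$ for its arguments. It follows that
$$\mathcal B(P,Q)=[P,\Delta Q]+[Q,\Delta P]$$
has border rank at most $2L$. It remains to extract a matrix product from $\mathcal B$.

*The sphere.* Let $n=\lfloor N/3\rfloor$, use only indices below $3n$, and classify them modulo $3$. Let $P$ be supported on rows $\equiv0$ and columns $\equiv0$. Let $Q$ be supported on rows $\equiv1$ and columns $\equiv2$. Read the output on rows $a\equiv0$ and columns $c\equiv1$.

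The products $(\Delta Q)P$, $Q(\Delta P)$ and $(\Delta P)Q$ vanish there. By (7), what remains is
$$\mathcal B(P,Q)_{ac}=-\sum_{b\equiv0}P_{ab}\,\beta_{b+1}\beta_{c+1}\,Q_{b+1,c+1}.$$
None of these $\beta$'s is zero. After rescaling $Q$, this is a general $n\times n$ matrix product, so $2L\ge n^\omega$.

*The torus.* Represent the bilinear map $\sum k(\mathbf m,\mathbf n)P_{\mathbf m}Q_{\mathbf n}T_{\mathbf m+\mathbf n}$ by its array $k$. Border rank does not increase if we translate $\mathbf m$ or $\mathbf n$, or multiply the array by a function of only one of them. By (5), matrix multiplication has the array $E=e^{i\varepsilon\,\mathbf m\times\mathbf n}$, and $\mathcal B$ has the array
$$B(\mathbf m,\mathbf n)=(|\mathbf n|^2-|\mathbf m|^2)(E-E^{-1}).$$

Suppose $-M\le m_1\le M-5$, and put $z=e^{i\varepsilon n_2}$. For $0\le j\le5$,
$$B(\mathbf m+(j,0),\mathbf n)=u(j)\,(Ez^j-E^{-1}z^{-j}),\qquad u(j)=|\mathbf n|^2-|\mathbf m|^2-2jm_1-j^2.$$
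Define coefficients $c_j$, depending only on $\mathbf n$, by
$$\sum_{j=0}^5c_j\xi^j=(\xi-z)^2(\xi-z^{-1})^3.$$
The triple root at $z^{-1}$ gives $\sum c_ju(j)z^{-j}=0$. The double root at $z$ leaves only the $j^2$ term in $\sum c_ju(j)z^j$. Therefore
$$\sum_{j=0}^5c_j\,B(\mathbf m+(j,0),\mathbf n)=-2z^2(z-z^{-1})^3\,E.$$

Since $N$ is odd, the factor multiplying $E$ is nonzero whenever $n_2\ne0$. So the restriction of $E$ to $\{-M\le m_1\le M-5\}\times\{n_2\ne0\}$ has border rank at most $12L$.

Translating $\mathbf m$ and $\mathbf n$ multiplies $E$ by a function of $\mathbf m$ times a function of $\mathbf n$. The same bound therefore holds on products of subsets of translates of these two sets. For $N\ge11$, two translates of either set cover $\mathbb Z_N^2$. Hence $E$ is a sum of four such restrictions, and $N^\omega\le48L$. ∎

Theorems 2 and 4 identify the exponent of the cost per step, on both surfaces, as $\omega$. Requiring the step to be explicit and exactly Poisson does not raise it.

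These are operation counts in exact arithmetic. We have not run the methods or analysed their round-off errors, and the constants in §4 have not been optimized. The multiplication algorithms with $\tau$ near $9/4$ are not practical at present. The method of §3 with $N=3^r$ is the natural one to try first, since it has the truncation error of McLachlan's splitting and is built from FFTs and dense block products.
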